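\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{note}[definition]{Note}
\newtheorem{example}[definition]{Example}
\newtheorem{fact}[definition]{Fact}
\newtheorem{setting}[definition]{Setting}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\iu}{\sqrt{-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}

\title[Constant Hessian sectional curvature via commuting matrices]
{Hessian manifolds of constant Hessian sectional curvature via commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

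\begin{document}

\begin{abstract}
Hessian manifolds of constant Hessian sectional curvature $c$ were classified by Furuhata and Kurose for $c\le 0$, and recently by Sakamoto for $c>0$. Sakamoto's proof passes through K\"ahler geometry and the classification of abelian subgroups of $PU(n,1)$. We give a short proof for all $c$ that uses only calculus and linear algebra. The curvature equation integrates to a linear system with constant coefficients, whose matrices commute and are self-adjoint for a Euclidean or Lorentzian form. Their common eigenvectors produce the standard models. The same matrices also yield Sakamoto's description of the models as quotients of complex space forms.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \textit{Hessian structure} on a manifold, in the sense of Shima \cite{Shi76,Shi07}, consists of a flat torsion-free connection $\nabla$ and a Riemannian metric which locally has the form $g=\nabla^2\psi$. Information geometry calls such a structure \textit{dually flat}. Its Hessian sectional curvature \cite{Shi95} plays the role that holomorphic sectional curvature plays for K\"ahler metrics. The spaces on which this curvature is a constant $c$ were determined by Furuhata and Kurose \cite{FK13} for $c\le0$ and by Sakamoto \cite{Sak26} for $c>0$. The purpose of this paper is to give an elementary proof of the whole classification. We use the names of \cite{Sak26} for the models.

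\begin{example}[Standard models]\label{exm:models}
Each model is a domain in $\R^n$, with coordinates $y^1,\dots,y^n$, the standard flat connection and the metric $\nabla^2\psi$. For $c\ne0$ the potential is $\psi=-\frac1c\log\Phi$ and the domain is $\{\Phi>0\}$, with one further restriction in (3-ii).
\begin{itemize}
\item[(1)] $\mathcal S^n(c)$, for $c<0$: \quad $\Phi=1+\sum_{j=1}^n e^{y^j}$.
\item[(2)] $\mathcal R^{n,k}(0)$, for $0\le k\le n$: \quad $\psi=\frac12\sum_{j=1}^k(y^j)^2+\sum_{j=k+1}^n e^{y^j}$ on $\R^n$.
\item[(3-i)] $\mathcal H^n(c)$, for $c>0$: \quad $\Phi=1-\sum_{j=1}^n e^{y^j}$.
\item[(3-ii)] $\mathcal H^{n,\mathrm H}(c)$, for $c>0$: \quad $\Phi=\cos y^1-\sum_{j=2}^n e^{y^j}$, with $|y^1|<\pi/2$.
\item[(3-iii)] $\mathcal H^{n,k}(c)$, for $c>0$, $1\le k\le n$: \quad $\Phi=-y^1-\frac12\sum_{j=2}^k(y^j)^2-\sum_{j=k+1}^n e^{y^j}$.
\end{itemize}
\end{example}

\begin{proposition}\label{prop:models}
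Each standard model is a convex maximal Hessian domain, and its Hessian sectional curvature is the constant $c$.
\end{proposition}

The main theorem says that there are no other local geometries, and that one model suffices for a whole simply connected manifold.

\begin{theorem}[{\cite{FK13}, \cite[Theorem 1.4]{Sak26}}]\label{thm:main}
Let $M$ be a connected, simply connected Hessian manifold of constant Hessian sectional curvature $c\in\R$. Then $M$ admits a local diffeomorphism into a standard model of curvature $c$ which preserves the connection and the metric.
\end{theorem}

The proof in \cite{Sak26} embeds the tangent bundle locally in a complex space form, extends the fibre translations to global Killing fields, and invokes the classification of maximal abelian subalgebras of $\mathfrak{su}(n,1)$ from \cite{Olm90}. It then computes the quotient by each subgroup and returns to $M$ by analytic continuation.

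Our proof needs none of these steps. It rests on the observation that, for a suitably normalized potential, the vector
\[
F=e^{-c\psi}\,(1,\partial_1\psi,\dots,\partial_n\psi)
\]
satisfies $\partial_iF=L_iF$ with constant matrices $L_i$. These matrices commute, so $F$ is given by a matrix exponential on all of $M$. For $c\le0$, the spectral theorem finishes the proof. For $c>0$, the $L_i$ are self-adjoint for a Lorentzian form. After the diagonalizable negative definite part has been removed, a remaining common eigenvector is positive, non-real or null. These three possibilities give (3-i), (3-ii) and (3-iii).

In our approach, the second theorem of \cite{Sak26} is an application of the classification.

\begin{theorem}[{\cite[Theorem 1.6]{Sak26}}]\label{thm:quotient}
Let $N$ be a connected, simply connected, complete K\"ahler manifold of real dimension $2n$ and constant holomorphic sectional curvature. Let a connected $n$-dimensional abelian Lie group $\A$ act on $N$ by an effective, proper, Hamiltonian action, and let $N^\circ$ be the set of points with trivial isotropy. Then $N^\circ/\A$ is isomorphic to a convex maximal Hessian domain of constant Hessian sectional curvature. Every such domain is isomorphic to a quotient of this kind.
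\end{theorem}

The statements above are not new, and several ingredients of the proof have precedents. Lemma~\ref{lem:integral} is the relation between constant curvature and simple quadratic variance functions found in \cite[Section 2.2]{Sak26}, and for $n=1$ in \cite{TY26}. Casalis \cite{Cas96} classified the natural exponential families with such variance functions by Lie-algebraic methods, and her $2n+4$ types match Example~\ref{exm:models}. Passing from $\psi$ to $e^{-c\psi}$ is the classical linearization of a Riccati equation. The tubes over the boundaries of the models with $c>0$ are the spherical tube hypersurfaces that Dadok and Yang \cite{DY85} found by solving a related system of differential equations. Fels and Kaup \cite{FeK09} treated such hypersurfaces in every signature by means of commutative algebras. The linear algebra in Sections~\ref{sec:normal} and~\ref{sec:quotient} is a hands-on special case of the kind of analysis carried out in \cite{Olm90,FeK09}. None of these results is used below.

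Section~\ref{sec:hessian} integrates the curvature equation, proves Proposition~\ref{prop:models}, and reduces Theorem~\ref{thm:main} to a statement about matrices (Proposition~\ref{prop:normal}). Section~\ref{sec:normal} proves that statement, which completes the classification. Section~\ref{sec:quotient} is needed only for Theorem~\ref{thm:quotient}.

\section{The curvature equation and its linearization}\label{sec:hessian}

In this section, we solve the constant curvature equation by a matrix exponential. Latin indices run from $1$ to $n$. Subscripts on $\psi$ and $\Phi$ denote partial derivatives in affine coordinates, so that $g_{ij}=\psi_{ij}$. The inverse of $(g_{ij})$ is $(g^{ij})$.

\subsection{Hessian manifolds}

We begin with the coordinate form of the curvature condition, which may be taken as its definition.

\begin{fact}[{\cite{Shi95}, \cite[Chapter 3]{Shi07}}]\label{fac:curvature}
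The Hessian sectional curvature equals the constant $c$ exactly when, in affine coordinates, the local potentials satisfy
\begin{equation}\label{eq:curvature}
\psi_{ijrs}-\sum_{k,l}g^{kl}\psi_{ijk}\psi_{rsl}=c\,(g_{ir}g_{js}+g_{is}g_{jr}).
\end{equation}
\end{fact}

\begin{definition}
A \textit{Hessian domain} is a connected open set $U\subset\R^n$ with the standard connection and a Riemannian metric $g=\nabla^2\psi$. It is \textit{maximal} if $g$ is analytic and does not extend to an analytic Riemannian metric on a larger connected open subset of $\R^n$.
\end{definition}

\begin{note}\label{not:global}
Let $M$ be a connected, simply connected Hessian manifold and let $p\in M$. An orthonormal coframe at $p$ extends to a parallel coframe on $M$. Its members are closed because $\nabla$ is torsion-free, so they have primitives $\theta^i$. The map $\theta\colon M\to\R^n$ is a connection-preserving local diffeomorphism. The forms $\sum_jg_{ij}d\theta^j$ are closed, since local potentials exist, so they have primitives $\eta_i$. The closed form $\sum_i\eta_id\theta^i$ has a primitive $\psi$, which is a global potential. Choosing all primitives to vanish at $p$, we obtain
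\begin{equation}\label{eq:normalization}
\theta(p)=0,\qquad\psi(p)=0,\qquad\psi_i(p)=0,\qquad\psi_{ij}(p)=\delta_{ij}.
\end{equation}
\end{note}

\subsection{First integrals}

The fourth-order equation \eqref{eq:curvature} can be integrated twice.

\begin{lemma}\label{lem:integral}
Let $M$ be a connected Hessian manifold with a connection-preserving local diffeomorphism $\theta\colon M\to\R^n$ and a global potential $\psi$. Then \eqref{eq:curvature} holds if and only if there are constants $A^k_{ij}$ and $B_{ij}$ such that
\begin{equation}\label{eq:riccati}
\psi_{ij}-c\psi_i\psi_j=B_{ij}+\sum_kA_{ij}^k\psi_k.
\end{equation}
\end{lemma}

\begin{proof}
The forms $d\psi_k$ constitute a coframe, and $d(\psi_{ij}-c\psi_i\psi_j)=\sum_kA^k_{ij}\,d\psi_k$ with
\begin{equation}\label{eq:A}
A^k_{ij}=\sum_lg^{kl}\psi_{ijl}-c\,(\delta_i^k\psi_j+\delta_j^k\psi_i).
\end{equation}
Thus an identity \eqref{eq:riccati} holds exactly when the functions \eqref{eq:A} are constant. Since $\sum_kg_{sk}\partial_rg^{kl}=-\sum_k\psi_{rsk}g^{kl}$, we have
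\[
\sum_kg_{sk}\,\partial_rA^k_{ij}=\psi_{ijrs}-\sum_{k,l}g^{kl}\psi_{rsk}\psi_{ijl}-c\,(g_{is}g_{jr}+g_{js}g_{ir}).
\]
This is the difference of the two sides of \eqref{eq:curvature}.
\end{proof}

\subsection{The standard models}

We next check the properties of the models.

\begin{proof}[Proof of Proposition~\ref{prop:models}]
For $c=0$, the matrix $(\psi_{ij})$ is diagonal and each $\psi_{jj}$ is $1$ or $\psi_j=e^{y^j}$. So it is positive definite and \eqref{eq:riccati} holds. For $c\ne0$,
\[
\psi_k=-\frac{\Phi_k}{c\Phi},\qquad \psi_{ij}-c\psi_i\psi_j=-\frac{\Phi_{ij}}{c\Phi}.
\]
Hence \eqref{eq:riccati} holds as soon as each $\Phi_{ij}$ lies in the real span of $\Phi,\Phi_1,\dots,\Phi_n$. The mixed derivatives vanish. Each $\Phi_{jj}$ is $0$, $\Phi_j$ or $\Phi_1$, except that $\Phi_{11}=-\Phi+\sum_{j\ge2}\Phi_j$ in (3-ii).

For $c<0$, put $p_j=e^{y^j}/\Phi$. Then $|c|\,g(\xi,\xi)=\sum p_j\xi_j^2-(\sum p_j\xi_j)^2$. This is positive for $\xi\neq0$ by the Cauchy--Schwarz inequality, as $\sum p_j<1$. For $c\le0$ the domain is $\R^n$, which is convex and maximal.

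Let $c>0$. The diagonal entries $\Phi_{jj}$ are negative (on the slab $|y^1|<\pi/2$ in (3-ii)), except that $\Phi_{11}=0$ in (3-iii), where $\Phi_1=-1$. Hence $c\,g=(d\Phi/\Phi)^2-\nabla^2\Phi/\Phi$ is positive definite. By concavity of $\Phi$, the domain $U$ is convex, and it is a connected component of $\{\Phi>0\}$. A larger domain would contain a point $q\in\partial U$, and $\Phi(q)=0$. If $g$ extended continuously to $q$, then $\psi$ would have bounded second derivative on a segment running from a point of $U$ to $q$. This is impossible, because $\psi\to\infty$ along the segment.
\end{proof}

\subsection{Linearization}

Fix $c\in\R$, and let $e_0,\dots,e_n$ be the standard basis of $\R^{n+1}=\R\oplus\R^n$.

\begin{definition}\label{def:admissible}
For a real, totally symmetric array $a=(a_{ijk})$ and $\theta\in\R^n$, put $a(\theta)=(\sum_i\theta^ia_{ijk})_{j,k}$ and
\[
L(\theta)=\sum_i\theta^iL_i=\begin{pmatrix}0&-c\,\theta^T\\ \theta&a(\theta)\end{pmatrix}.
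\]
We call $a$ \textit{admissible} if $L_1,\dots,L_n$ commute. In that case, let $f(\theta)$ be the $e_0$-component of $e^{L(\theta)}e_0$. Let $U_a$ be the connected component of $\{f>0\}$ containing $0$, and define a symmetric tensor on $U_a$ by
\[
g_a=\nabla^2\Bigl(-\frac1c\log f\Bigr)\quad(c\ne0),\qquad\qquad g_a=e^{a(\theta)}\quad(c=0).
\]
\end{definition}

\begin{note}\label{not:origin}
We have $L_ie_0=e_i$. Also $f=1-\frac c2|\theta|^2+O(|\theta|^3)$, so $g_a(0)$ is the identity matrix. If $c=0$, then $f=1$ and $U_a=\R^n$.
\end{note}

\begin{proposition}\label{prop:linear}
Let $(M,\nabla,g)$ be as in Theorem~\ref{thm:main}. There are an admissible $a$ and a connection-preserving local diffeomorphism $\theta\colon M\to U_a$ with $\theta^*g_a=g$.
\end{proposition}

\begin{proof}
Take $\theta$ and $\psi$ from Note~\ref{not:global} and apply Lemma~\ref{lem:integral}. Evaluating \eqref{eq:riccati} and \eqref{eq:A} at $p$ gives $B_{ij}=\delta_{ij}$ and $A_{ij}^k=\psi_{ijk}(p)=:a_{ijk}$, which is totally symmetric. Define $F\colon M\to\R^{n+1}$ by $F_0=e^{-c\psi}$ and $F_j=e^{-c\psi}\psi_j$. Then
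\[
\partial_iF_0=-cF_i,\qquad
\partial_iF_j=e^{-c\psi}(\psi_{ij}-c\psi_i\psi_j)=\delta_{ij}F_0+\sum_ka_{ijk}F_k .
\]
In other words, $\partial_iF=L_iF$.

Equality of mixed partial derivatives gives $[L_i,L_j]F=0$ on $M$. Since $F(p)=e_0$ and $\partial_kF(p)=e_k$, the matrix $[L_i,L_j]$ kills a basis. So $a$ is admissible. It follows that $e^{-L(\theta)}F$ has zero differential, and therefore
\[
F=e^{L(\theta)}e_0\qquad\text{on }M.
\]
In particular $f\circ\theta=e^{-c\psi}>0$, and $\theta(M)\subset U_a$ because $M$ is connected. For $c\ne0$ this also gives $g=\theta^*g_a$. For $c=0$ we have $F_j=\psi_j$ and $\partial_iF=e^{L(\theta)}e_i$, so $(\psi_{ij})=e^{a(\theta)}$.
\end{proof}

What remains is a statement about matrices, which we prove in Section~\ref{sec:normal}.

\begin{proposition}\label{prop:normal}
For every admissible $a$, some affine automorphism of $\R^n$ carries $(U_a,g_a)$ onto a standard model of curvature $c$.
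\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compose the maps of Propositions~\ref{prop:linear} and~\ref{prop:normal}.
\end{proof}

\begin{corollary}\label{cor:maximal}
A convex maximal Hessian domain $U$ of constant Hessian sectional curvature $c$ is isomorphic to some $(U_a,g_a)$, and hence to a standard model.
\end{corollary}

\begin{proof}
The map $U\to U_a$ of Proposition~\ref{prop:linear} is the restriction of an affine automorphism $\alpha$ of $\R^n$. By Proposition~\ref{prop:normal}, $\alpha^*g_a$ is an analytic Riemannian metric on $\alpha^{-1}(U_a)\supset U$, and it extends the metric of $U$. Maximality gives $\alpha^{-1}(U_a)=U$.
\end{proof}

\section{Normal forms of the commuting matrices}\label{sec:normal}

In this section, we prove Proposition~\ref{prop:normal}, treating each sign of $c$ in turn. Fix an admissible $a$. A subspace is called \textit{invariant} if every $L(\theta)$ preserves it, and an \textit{affine function} means a real affine function of $\theta\in\R^n$.

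\subsection{The case $c=0$}

The symmetric matrices $a(\theta)$ commute, so they have an orthonormal basis $v_1,\dots,v_n$ of common eigenvectors. Put $x^j=v_j\cdot\theta$, and define $\lambda_j$ by $a(v_j)v_j=\lambda_jv_j$. By total symmetry, the eigenvalue of $a(\theta)$ on $v_j$ is
\[
v_j\cdot a(\theta)v_j=\theta\cdot a(v_j)v_j=\lambda_jx^j.
\]
Hence $g_a=\sum_je^{\lambda_jx^j}(dx^j)^2$. Set $y^j=x^j$ if $\lambda_j=0$, and $y^j=\lambda_jx^j-\log\lambda_j^2$ otherwise. The $j$-th term becomes $(dy^j)^2$ or $e^{y^j}(dy^j)^2$, respectively. After reordering the coordinates, this is $\mathcal R^{n,k}(0)$. \qed

\subsection{Two lemmas for $c\ne0$}

Give $\R^{n+1}$ the nondegenerate form
\[
\ip{v}{v'}=v_0v'_0-c\sum_jv_jv'_j .
\]
Every $L(\theta)$ is self-adjoint for this form, so orthogonal complements of invariant subspaces are invariant. Moreover $f(\theta)=\ip{e^{L(\theta)}e_0}{e_0}$.

\begin{lemma}\label{lem:suffices}
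Suppose that $f=e^{y^0}\,\Phi(y^1,\dots,y^n)$, where $y^0,\dots,y^n$ are affine functions and $\Phi$ defines a standard model of curvature $c$. In case (3-ii), suppose also that $|y^1(0)|<\pi/2$. Then $y=(y^1,\dots,y^n)$ is an affine automorphism carrying $(U_a,g_a)$ onto that model.
\end{lemma}

\begin{proof}
As $y^0$ is affine, $g_a=y^*\nabla^2(-\frac1c\log\Phi)$. Since $g_a(0)$ is nondegenerate, $y$ is invertible. It therefore maps $U_a$ onto the component of $\{\Phi>0\}$ containing $y(0)$, which is the domain of the model.
\end{proof}

\begin{lemma}\label{lem:definite}
Let $P$ be an invariant subspace on which the form is definite, with sign $\varepsilon=\pm1$. Let $w$ be the orthogonal projection of $e_0$ to $P$. Then $\varepsilon\ip{e^{L(\theta)}w}{w}$ is a sum of $\dim P$ exponentials of affine functions.
\end{lemma}

\begin{proof}
By the spectral theorem, $P$ has a basis $(v_\alpha)$ with $\ip{v_\alpha}{v_\beta}=\varepsilon\delta_{\alpha\beta}$ and $L(\theta)v_\alpha=\ell_\alpha(\theta)v_\alpha$, where each $\ell_\alpha$ is linear. Then
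\[
\varepsilon\ip{e^{L(\theta)}w}{w}=\sum_\alpha\ip{e_0}{v_\alpha}^2e^{\ell_\alpha(\theta)}.
\]
No coefficient vanishes. Indeed, $\ip{e_0}{v_\alpha}=0$ would give $\ip{e_i}{v_\alpha}=\ip{e_0}{L_iv_\alpha}=0$ for all $i$, and hence $v_\alpha=0$. So the coefficients can be absorbed into the exponents.
\end{proof}

\subsection{The case $c<0$}

The form is positive definite. Lemma~\ref{lem:definite} with $P=\R^{n+1}$ gives $f=e^{x^0}+\dots+e^{x^n}$ with affine functions $x^\alpha$. Put $y^0=x^0$ and $y^j=x^j-x^0$. Then $f=e^{y^0}(1+\sum_je^{y^j})$, and Lemma~\ref{lem:suffices} yields $\mathcal S^n(c)$. \qed

\subsection{The case $c>0$}

The form now has signature $(1,n)$. Call a vector $v$ \textit{positive} if $\ip vv>0$. We recall two properties of such a form. The orthogonal complement of a positive vector is negative definite. The orthogonal complement of a null vector $z\ne0$ is negative semidefinite, and its only null vectors are the multiples of $z$.

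Choose a maximal negative definite invariant subspace $P$, possibly zero. Put $K=P^\perp$, and let $(1,m)$ be its signature, so that $\dim P=n-m$. By the choice of $P$:
\begin{itemize}
\item[(a)] $K$ contains no nonzero negative definite invariant subspace.
\item[(b)] An invariant subspace of $K$ that contains a positive vector equals $K$.
\end{itemize}
Here (b) follows by applying (a) to the orthogonal complement in $K$.

Write $e_0=u+w$ with $u\in K$ and $w\in P$. Then $\ip uu\ge1$. By Lemma~\ref{lem:definite}, there are affine functions $x^j$ such that
\begin{equation}\label{eq:split}
f=f_K-\sum_{j=m+1}^ne^{x^j},\qquad\text{where } f_K(\theta)=\ip{e^{L(\theta)}u}{u}.
\end{equation}

The commuting operators $L(\theta)$ have a common eigenvector $z\in K\otimes\C$, say $L(\theta)z=\ell(\theta)z$ with $\ell$ linear. If $\ell$ is real-valued, we take $z$ real, and then $\ip zz\ge0$ by (a). This leaves three cases.

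\smallskip
\noindent\textit{Case (i): $\ell$ is real and $z$ is positive.}
By (b), $K=\R z$. So $m=0$ and $f_K=\ip uu e^{\ell}=e^{y^0}$ with $y^0$ affine.

\smallskip
\noindent\textit{Case (ii): $\ell$ is not real.}
Extend the form complex bilinearly. For some $\theta$, the vectors $z$ and $\bar z$ belong to different eigenvalues of $L(\theta)$. They are therefore independent and orthogonal. Writing $z=z'+\iu z''$, we get $\ip{z'}{z'}+\ip{z''}{z''}=0$. Either one of $z',z''$ is positive, or both are null. In the latter event $\ip{z'}{z''}\neq0$, so one of $z'\pm z''$ is positive. By (b), the invariant plane spanned by $z'$ and $z''$ is $K$. Thus $m=1$ and $u=\zeta+\bar\zeta$ with $\zeta\in\C z$. Hence
\[
f_K=\operatorname{Re}\bigl(2\ip\zeta\zeta e^{\ell}\bigr)=e^{y^0}\cos y^1
\]
with $y^0,y^1$ affine. Since $f_K(0)>0$, we may take $|y^1(0)|<\pi/2$.

\smallskip
\noindent\textit{Case (iii): $\ell$ is real and $z$ is null.}
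Then $m\ge1$. The subspace $Z=K\cap z^\perp$ is invariant, and $Z/\R z$ is negative definite of dimension $m-1$. Let $T=T(\theta)$ be the restriction of $L(\theta)-\ell(\theta)$ to $K$. As $Tz=0$ and $T$ is self-adjoint, $TK\subset Z$.

For real $\lambda\ne0$, the subspace $Z\cap\ker(T-\lambda)$ is invariant and does not contain $z$. So it is negative definite, and it is zero by (a). Consequently the self-adjoint operator induced by $T$ on $Z/\R z$ has no nonzero eigenvalue, and it vanishes. Thus $TZ\subset\R z$ and $T^3=0$, which gives
\[
f_K=e^{\ell}\Bigl(\ip uu+\ip{Tu}{u}+\frac12\ip{Tu}{Tu}\Bigr).
\]
The vector $Tu\in Z$ depends linearly on $\theta$. Let $y^2,\dots,y^m$ be the coordinates of its class in an orthonormal basis of $Z/\R z$, and put $y^0=\ell$ and $y^1=-\ip uu-\ip{Tu}u$. Then
\[
f_K=e^{y^0}\Bigl(-y^1-\frac12\sum_{j=2}^m(y^j)^2\Bigr).
\]

\smallskip
In each case, put $y^j=x^j-y^0$ for $j>m$. Then \eqref{eq:split} reads $f=e^{y^0}\Phi(y)$, where $\Phi$ defines $\mathcal H^n(c)$, $\mathcal H^{n,\mathrm H}(c)$ or $\mathcal H^{n,m}(c)$, respectively. Lemma~\ref{lem:suffices} now completes the proof of Proposition~\ref{prop:normal}, and with it the proof of Theorem~\ref{thm:main}. \qed

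\section{Quotients of complex space forms}\label{sec:quotient}

In this section, we deduce Theorem~\ref{thm:quotient}. The matrices $\iu L_j$ turn out to generate the group $\A$, so no case-by-case computation of the quotients is needed.

\subsection{Hamiltonian actions and admissible arrays}

We first fix the terminology of the theorem.

\begin{setting}\label{set:action}
Let $(N,I,h,\omega)$ and $\A$ be as in Theorem~\ref{thm:quotient}, with $\omega=h(I\cdot,\cdot)$ and holomorphic sectional curvature $-c$. Write $X^V$ for the vector field generated by $X\in\operatorname{Lie}(\A)$. \textit{Hamiltonian} means that $\A$ preserves the K\"ahler structure and that each $\omega(X^V,\cdot)$ is the differential of an $\A$-invariant function. In particular, the orbits are isotropic.

Following \cite{Sak26}, we give $N^\circ/\A$ the metric for which the projection is a Riemannian submersion, and the connection for which the projections of the fields $-IX^V$ are parallel. That this pair is a Hessian structure will come out of the proof.
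\end{setting}

\begin{fact}[{\cite[Chapter IX]{KN69}}]\label{fac:spaceform}
Put $(v,v')=v_0\bar v'_0-c\sum_jv_j\bar v'_j$ on $\C^{n+1}$. Then $N$ is isomorphic to $N_c=\{[v]\in\C P^n:(v,v)>0\}$ with the following metric. If $c=0$, it is $4\sum_j|d(v_j/v_0)|^2$. If $c\ne0$, it is $4\sum_{j,k}\Psi_{j\bar k}\,dw^jd\bar w^k$, where $\Psi=-\frac1c\log(v,v)$ for any local holomorphic lift $v(w)$.

The group $\Aut(N_c)$ of holomorphic isometries is the closed subgroup $PU(n+1)$, $U(n)\ltimes\C^n$ or $PU(1,n)$ of $PGL(n+1,\C)$, for $c<0$, $c=0$ or $c>0$. It acts transitively, with isotropy group $U(n)$ at $[e_0]$. Its Lie algebra consists of the classes modulo scalars of the matrices
\begin{equation}\label{eq:killing}
\frac{\iu}2\begin{pmatrix}0&-c\,b^*\\ b&B\end{pmatrix},\qquad b\in\C^n,\quad B=B^*.
\end{equation}
\end{fact}

\begin{fact}[\cite{GGK02,AB15}]\label{fac:proper}
An effective proper action of a connected abelian Lie group on a connected manifold has a point with trivial isotropy. A closed subgroup of the isometry group of a connected Riemannian manifold acts properly.
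\end{fact}

For an admissible $a$, extend $L$ and $a(\cdot)$ complex linearly to $\C^n$, and put
\[
\A_a=\bigl\{[e^{\iu L(t)/2}]:t\in\R^n\bigr\}\subset\Aut(N_c).
\]

\begin{lemma}\label{lem:conjugate}
In Setting~\ref{set:action}, with $N=N_c$, the group $\A$ is conjugate in $\Aut(N_c)$ to $\A_a$ for some admissible $a$.
\end{lemma}

\begin{proof}
We may assume that $[e_0]$ has trivial isotropy. The vector field \eqref{eq:killing} takes the value $\frac{\iu}{2}b$ there. So the vectors $b$ coming from $\operatorname{Lie}(\A)$ form a Lagrangian subspace of $\C^n$, and a real orthonormal basis of it is a unitary basis. After conjugation by $U(n)$, the algebra $\operatorname{Lie}(\A)$ has a basis $\frac{\iu}2L_j$ of the form \eqref{eq:killing}, with $b=e_j$ and $B=B_j$.

Each $[L_j,L_k]$ is scalar and traceless, hence zero. Applying it to $e_0$ gives $B_je_k=B_ke_j$. Thus $a_{jkl}:=(B_je_k)_l$ is unchanged by the transposition $\sigma$ of the first two indices, and is conjugated by the transposition $\tau$ of the last two. The relation $\sigma\tau\sigma=\tau\sigma\tau$ forces $\bar a=a$. So $a$ is real, totally symmetric and admissible.
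\end{proof}

\subsection{The quotient}

We now identify the quotient by $\A_a$ with the domain $U_a$.

\begin{proposition}\label{prop:quotient}
For every admissible $a$, the group $\A_a$ has dimension $n$, and its action on $N_c$ is effective, proper and Hamiltonian. Moreover, $N_c^\circ/\A_a\cong(U_a,g_a)$.
\end{proposition}

\begin{proof}
\textit{The group.} Let $\mathcal C$ be the algebra of complex matrices commuting with every $L_j$. A matrix $T\in\mathcal C$ with $Te_0=v$ has columns $v,L_1v,\dots,L_nv$. So $T$ is determined by $v$, and $\mathcal C=\C1\oplus L(\C^n)$ is commutative. Thus $G=\mathcal C^\times/\C^\times$ is a closed connected abelian subgroup of $PGL(n+1,\C)$, acting simply transitively on
\[
O=\{[v]\in\C P^n:\det(v,L_1v,\dots,L_nv)\ne0\}.
\]
It follows that $\phi(w)=[e^{L(w)/2}e_0]$ is a holomorphic covering $\C^n\to O$. The group $\A_a$ is the identity component of the fixed subgroup of the involution $[T]\mapsto[\bar T^{-1}]$ of $G$. So it is closed and $n$-dimensional, and it acts effectively and properly on $N_c$.

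\smallskip
\noindent\textit{The metric.} Write $w=\theta+\iu t$ and $v(w)=e^{L(w)/2}e_0$. Since $(L(w)v,v')=(v,L(\bar w)v')$, we have $(v(w),v(w))=f(\theta)$. Hence $\phi^{-1}(N_c)=\{f>0\}+\iu\R^n$. The set $O\cap N_c$ is the complement of a proper analytic subset of $N_c$, so it is connected and dense. Therefore $\phi$ maps the component $U_a+\iu\R^n$ onto it. On that component,
\begin{equation}\label{eq:tube}
\phi^*h=\sum_{j,k}(g_a)_{jk}(\theta)\,(d\theta^jd\theta^k+dt^jdt^k).
\end{equation}
For $c\ne0$ this follows from $\Psi=-\frac1c\log f(\theta)$. For $c=0$ it follows from $v_0=1$ and $dv=\frac12e^{a(w)/2}dw$.

The map $\phi$ turns translations in $t$ into the action of $\A_a$. By \eqref{eq:tube}, the orbits in $O\cap N_c$ are isotropic, and by density all orbits are. As $N_c$ is simply connected, each closed form $\omega(X^V,\cdot)$ has a primitive, which is invariant because the orbits are isotropic. So the action is Hamiltonian.

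\smallskip
\noindent\textit{The orbit space.} We have $O\cap N_c\subset N_c^\circ$, because $G$ acts freely on $O$. Conversely, the orbit of $[v]\in N_c^\circ$ is Lagrangian, so its tangent space spans $T_{[v]}N_c$ over $\C$. This means that $v,L_1v,\dots,L_nv$ is a basis. Hence $N_c^\circ=O\cap N_c$, and $\phi$ induces a surjective local diffeomorphism $U_a\to N_c^\circ/\A_a$. It preserves the metric by \eqref{eq:tube}, and the connection because $-I\,\partial/\partial t^j=\partial/\partial\theta^j$.

It remains to prove injectivity. Let $\mu_j$ be the invariant primitive associated with $\partial/\partial t^j$. By \eqref{eq:tube}, $d(\mu_j\circ\phi)=-\sum_k(g_a)_{jk}d\theta^k$. By Propositions~\ref{prop:normal} and~\ref{prop:models}, $U_a$ is convex. For distinct points $\theta$ and $\theta+\xi$ of $U_a$, we therefore have
\[
\sum_j\xi^j\bigl(\mu_j(\phi(\theta+\xi))-\mu_j(\phi(\theta))\bigr)
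=-\int_0^1(g_a)_{\theta+s\xi}(\xi,\xi)\,ds<0 .
\]
So $\phi(\theta)$ and $\phi(\theta+\xi)$ lie in different orbits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
By Lemma~\ref{lem:conjugate} and Proposition~\ref{prop:quotient}, the quotients in question are, up to isomorphism, exactly the domains $(U_a,g_a)$ with $a$ admissible. By Propositions~\ref{prop:normal} and~\ref{prop:models} and Corollary~\ref{cor:maximal}, these are exactly the convex maximal Hessian domains of constant Hessian sectional curvature.
\end{proof}

\end{document}
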